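\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjec}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Wi}{\widetilde}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[On the least macroscopic dimension]{On the least macroscopic
dimension of rationally essential manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\ge 4$ we construct closed rationally essential
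$n$-manifolds whose universal covering has macroscopic dimension $2$,
the smallest possible value. More generally, we determine the least
macroscopic dimension with which a multiple of a given rational
homology class of a finitely presented group can be realized.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Macroscopic dimension was proposed by Gromov \cite{Gr} as a way to say
that the universal covering of a manifold of positive scalar curvature
is thin at large scale. Two versions are in use. Gromov's $\dim_{mc}$
is defined by continuous uniformly cobounded maps to simplicial
complexes. In Dranishnikov's $\dim_{MC}$ \cite{Dr1} the maps are also
required to be Lipschitz. For proper metric spaces both versions have a
description by covers \cite[\S2]{Dr3}, which we take as the definition.

\begin{defin}\label{dim}
A proper metric space $X$ has $\dim_{mc}X\le k$ if it has an open cover
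by sets of uniformly bounded diameter such that no point lies in more
than $k+1$ of the sets. It has $\dim_{MC}X\le k$ if such a cover exists
with a positive Lebesgue number.
\end{defin}

Unless stated otherwise, manifolds are smooth, closed, connected and
oriented. Let $M$ be an $n$-manifold with fundamental group $\pi$ and
classifying map $f:M\to B\pi$. Its universal covering, with a lifted
metric, satisfies
$$\dim_{mc}\Wi M\le\dim_{MC}\Wi M\le n.$$
One calls $M$ {\em rationally essential} if $f_*[M]\ne0$ in
$H_n(\pi;\Q)$.

\begin{conjec}[\cite{Gr}]\label{conj}
Every rationally essential $n$-manifold $M$ has $\dim_{mc}\Wi M=n$.
\end{conjec}

Dranishnikov \cite{Dr1} disproved this for $n\ge4$. His examples have
fundamental group $\Z^n\times F_2$ and satisfy $\dim_{MC}\Wi M\le n-1$.
He also showed that a rationally essential manifold with amenable
fundamental group has $\dim_{MC}\Wi M=n$ \cite{Dr2}, although it may
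have $\dim_{mc}\Wi M<n$ \cite{Dr3}. Symmetric products of surfaces give
further examples of the last kind \cite{DDJ}. When $\Wi M$ is not spin,
the results of Bolotov--Dranishnikov \cite{BD} and Daher--Dranishnikov
\cite{DD} lower the bound in such examples to $\dim_{mc}\Wi M\le n-2$.
Products of $4$-dimensional examples then reach $n/2$. We know of no
earlier example below $n/2$.

We show that the macroscopic dimension need not grow with $n$ at all.

\begin{thm}\label{two}
For every $n$-manifold $N$, $n\ge4$, there is a rationally essential
$n$-manifold $M$ which admits a map of nonzero degree to $N$ and has
$$\dim_{mc}\Wi M=\dim_{MC}\Wi M=2.$$
\end{thm}

The value $2$ is optimal (Proposition~\ref{tree}). Taking $N$
hyperbolic, we obtain examples with positive simplicial volume.
According to the recent preprints \cite{O1} and \cite{O2}, which we do
not use, positive scalar curvature implies both $\dim_{mc}\Wi M\le n-2$
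and rational inessentiality. By Theorem~\ref{two}, even the inequality
$\dim_{MC}\Wi M\le2$ does not imply the second property.

A large drop in dimension requires a large fundamental group. Let
$\hd\pi$ denote the homological dimension of $\pi$ over $\Q$. The
following inequality is a sharp replacement for Conjecture~\ref{conj}.
We use the convention $n/\infty=0$.

\begin{thm}\label{sharp}
Let $M$ be a rationally essential $n$-manifold, $n\ge4$, and let
$h=\hd\pi_1(M)$. Then
$$\dim_{MC}\Wi M\ \ge\ \dim_{mc}\Wi M\ \ge\
\max\Big\{2,\Big\lceil\frac{n}{h-n+1}\Big\rceil\Big\}.$$
For all integers $h\ge n\ge4$ both inequalities are equalities for some
rationally essential $n$-manifold with fundamental group
$\Z^n\times(F_2)^{h-n}$.
\end{thm}

Thus for Dranishnikov's group $\Z^n\times F_2$ the best value is
$\lceil n/2\rceil$. Both theorems follow from a formula which holds for
all groups and all classes. Throughout the paper the symbol $\bullet$
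stands for either $mc$ or $MC$. In Section~2 we assign to a class
$\alpha\in H_n(\pi;\Q)$ its {\em depth}
$d_\bullet(\alpha)\in\{0,1,\dots,\infty\}$, defined in terms of group
homology alone.

\begin{thm}\label{formula}
Let $\pi$ be a finitely presented group, $n\ge4$, and
$0\ne\alpha\in H_n(\pi;\Q)$. Among the $n$-manifolds $M$ with
$\pi_1(M)=\pi$ for which $f_*[M]$ is a nonzero multiple of $\alpha$,
the least value of $\dim_\bullet\Wi M$ is
$$\max\Big\{2,\Big\lceil\frac{n}{d_\bullet(\alpha)+1}\Big\rceil\Big\}.$$
\end{thm}

In particular, this least value is either $n$ or at most
$\lceil n/2\rceil$. The formula also shows how far apart the two
dimensions can be.

\begin{cor}\label{abelian}
For every $n\ge4$ there is an $n$-manifold $M$ with free abelian
fundamental group such that $\dim_{mc}\Wi M=2$ and $\dim_{MC}\Wi M=n$.
\end{cor}

The lower bound in Theorem~\ref{formula} iterates the argument with the
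Berstein--\v Svarc class which is used in \cite{Dr1}, \cite{Dr3} to
characterize the inequality $\dim_\bullet\Wi M<n$. The upper bound needs
a different construction. We realize a multiple of $\alpha$ by the base
of a circle bundle whose total space compresses to a $k$-dimensional
complex over $B\pi$, and which acquires a section over the
$\pi$-covering. That a circle bundle over a large manifold can be
macroscopically small was found by Kumar and Sen, using Donaldson
divisors (see \cite[\S1]{KS}). Our bundles come instead from the
homology of a free loop space. The key step, Proposition~\ref{xi}, is a
quantitative form of Goodwillie's theorem that the periodic
$S^1$-equivariant rational homology of the free loop space of a simply
connected space is that of a point \cite{Go}. Its proof uses the weights
of power maps, an idea found in \cite{BFG}.

\section{Depth of a homology class}

All modules are $\Q\pi$-modules. Tensor products are taken over $\Q$ and
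carry the diagonal action, and $\otimes_\pi$ denotes the coinvariants of
the tensor product. We use the Koszul sign rule. For a simplicial set
$X$, $C(X)$ is its normalized rational chain complex. Let $E$ be the
simplicial set with $E_q=\pi^{q+1}$. Then $B\pi=E/\pi$, and $R=C(E)$ is
a free resolution of $\Q$.

Let $\cA_{mc}$ be the additive group of all functions $\pi\to\Z$, and
let $\cA_{MC}$ be the subgroup of bounded functions. The action of $\pi$
is given by $(ga)(x)=a(g^{-1}x)$. We fix $\bullet$, denote by $e$ the
constant function $1$, and put
$$\cA=\cA_\bullet,\qquad A=\cA\otimes_\Z\Q,\qquad \bar A=A/\Q e.$$
For every module $L$ the exact sequence
\begin{equation}\label{ses}
0\to L\to L\otimes A\to L\otimes\bar A\to0
\end{equation}
has a connecting homomorphism
$\delta:H_{m+1}(\pi;L\otimes\bar A)\to H_m(\pi;L)$.

\begin{defin}
The {\em depth} $d_\bullet(x)$ of $x\in H_m(\pi;L)$ is the supremum of
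the integers $r\ge0$ for which $x$ lies in the image of
$$\delta^r:H_{m+r}(\pi;L\otimes\bar A^{\otimes r})\to H_m(\pi;L).$$
\end{defin}

A class $\alpha\in H_n(\pi;\Q)$ has positive depth exactly when it
vanishes in $H_n(\pi;A)$. This is the rational form of the smallness
conditions of \cite{Dr1} and \cite{Dr3}.

Let $J$ be the chain complex $\Q\to A$, $1\mapsto e$, placed in degrees
$0$ and $-1$. Projection to degree $0$ is a chain map $J\to\Q$.

\begin{prop}\label{J}
A class $\alpha\in H_n(\pi;\Q)$ has depth at least $r$ if and only if it
lies in the image of $H_n(J^{\otimes r}\otimes_\pi R)\to H_n(\pi;\Q)$.
\end{prop}
\begin{proof}
Let $\bar A[-1]$ be $\bar A$ placed in degree $-1$. For a bounded
complex $D$ of modules, the left arrow in
$$D\otimes\bar A[-1]\longleftarrow D\otimes J\longrightarrow D$$
is a quasi-isomorphism. So the diagram induces a homomorphism on
$H_*(-\otimes_\pi R)$ from left to right. This homomorphism is natural
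in $D$, and it equals $\pm\delta$ when $D$ is a single module. It
remains to apply this to the quasi-isomorphisms
$J^{\otimes i}\to(\bar A[-1])^{\otimes i}$, $0\le i<r$.
\end{proof}

\begin{prop}\label{basic}
Let $0\ne\alpha\in H_n(\pi;\Q)$.

(1) $d_{MC}(\alpha)\le d_{mc}(\alpha)\le\hd\pi-n$.

(2) If $\alpha'\in H_{n'}(\pi';\Q)$, then
$d_\bullet(\alpha\times\alpha')\ge d_\bullet(\alpha)+d_\bullet(\alpha')$.

(3) If $\pi$ is amenable, then $d_{MC}(\alpha)=0$.
\end{prop}
\begin{proof}
Part (1) follows from the inclusion $\cA_{MC}\subset\cA_{mc}$ and the
definition. For (2), pulling functions back along the projections maps
the complexes $J$ of $\pi$ and of $\pi'$ equivariantly to the complex
$J$ of $\pi\times\pi'$, identically in degree $0$. Take the cross
product of the cycles given by Proposition~\ref{J}. For (3), an
invariant mean $A\to\R$ followed by a $\Q$-linear retraction $\R\to\Q$
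splits \eqref{ses}. Hence $\delta=0$.
\end{proof}

We regard the exterior algebra $\Lambda A$ as a complex with zero
differential, with $\Lambda^iA$ in degree $i$.

\begin{prop}\label{chains}
Let $\alpha\in H_n(\pi;\Q)$ have depth at least $r$. Then there are
chains $a_i\in\Lambda^iA\otimes_\pi R_{n+i}$, $0\le i\le r$, such that
$a_0$ is a cycle representing $\alpha$ and
$$\partial a_i=e\wedge a_{i-1},\qquad 1\le i\le r.$$
\end{prop}
\begin{proof}
By Proposition~\ref{J} there is a cycle $\sum b_i$, with
$b_i\in(J^{\otimes r})_{-i}\otimes_\pi R_{n+i}$, such that $b_0$
represents $\alpha$. As a module, $J=\Lambda^0A\oplus\Lambda^1A$, so
multiplication defines maps $w:(J^{\otimes r})_{-i}\to\Lambda^iA$. A
homogeneous elementary tensor $x$ of degree $-i$ has $r-i$ factors in
$\Q$. Therefore $w(\partial x)=(r-i)\,e\wedge w(x)$. The cycle condition
gives
$$\partial(wb_i)=-(r-i+1)\,e\wedge wb_{i-1},$$
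and we put $a_i=(-1)^i\frac{(r-i)!}{r!}\,wb_i$.
\end{proof}

\section{Obstructions to the inequality $\dim_\bullet\Wi M\le k$}

Let $P$ be the oriented rational simplicial chain complex of the full
simplex with vertex set $\pi$. Stabilizers of simplices are finite, so
$P$ is a projective resolution of $\Q$. Fix $k\ge1$, put
$V=\ker(P_k\to P_{k-1})$, and let $\beta\in H^{k+1}(\pi;V)$ be the class
of the cocycle $\partial:P_{k+1}\to V$. It plays the role of the
$(k+1)$st power of the Berstein--\v Svarc class. Up to sign, the map
\begin{equation}\label{shift}
-\cap\beta:H_m(\pi;L)\to H_{m-k-1}(\pi;L\otimes V)
\end{equation}
is the iterated connecting homomorphism of the exact sequence
$$0\to L\otimes V\to L\otimes P_k\to\dots\to L\otimes P_0\to L\to0.$$
The modules $L\otimes P_j$ are projective. Hence \eqref{shift} is
bijective for $m>k+1$ and injective for $m=k+1$. Cap products commute
with connecting homomorphisms up to sign \cite[V.3]{Br}. It follows that
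for $m>k+1$ the isomorphism \eqref{shift} preserves depth.

\begin{prop}\label{dies}
If $\dim_\bullet\Wi M\le k$, then the image of $f^*\beta$ in
$H^{k+1}(M;A\otimes V)$ is zero.
\end{prop}
\begin{proof}
Let $\cU$ be a cover of $\Wi M$ as in Definition~\ref{dim}. Let
$K\subset\Wi M$ be a compact set whose translates cover $\Wi M$. For
each nonempty $U\in\cU$ choose $g_U\in\pi$ such that $U$ meets $g_UK$.

Lift a triangulation of $M$ to $\Wi M$. Take a subdivision of it in
which the closed star of each vertex $v$ lies in some $U_v\in\cU$
\cite[\S16]{Mu}. For $\bullet=mc$ the subdivision need not be invariant.
For $\bullet=MC$ the Lebesgue number allows us to use an iterated
barycentric subdivision. Consider the simplicial map $v\mapsto g_{U_v}$
to the full simplex on $\pi$. The sets $U_v$ assigned to the vertices of
one simplex have a common point, so the image lies in the $k$-skeleton.
Composing with the subdivision operator, we obtain an augmentation
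preserving chain map $\tau:C_*(\Wi M;\Q)\to P$, defined on the original
triangulation, which vanishes in degrees greater than $k$.

For an oriented simplex $\sigma$ consider the function
$$\Phi(\sigma):\pi\to P,\qquad g\mapsto g\,\tau(g^{-1}\sigma).$$
If $x\in\pi$ is a vertex of the chain $g\tau(g^{-1}\sigma)$, then the
distance from $xK$ to $\sigma$ is at most the bound on the diameters in
$\cU$. So all these chains lie in one finite subcomplex. Their
coefficients are integers. For $\bullet=MC$ the coefficients are bounded
by the number of pieces into which a simplex is subdivided. Thus
$\Phi(\sigma)\in A\otimes P$.

The map $\Phi:C_*(\Wi M;\Q)\to A\otimes P$ is an equivariant chain map
from a free complex to a resolution of $A$, and it covers the inclusion
$\Q\to A$. Hence it is equivariantly chain homotopic to
$e\otimes f_\#$, where $f_\#:C_*(\Wi M;\Q)\to P$ represents $f$. The
image of $f^*\beta$ is therefore represented by
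$(1\otimes\partial)\Phi_{k+1}$, which is zero.
\end{proof}

\begin{thm}\label{lower}
Suppose that $\dim_\bullet\Wi M\le k$. Then $d_\bullet(f_*x)\ge r$ for
every module $L$ and every $x\in H_m(M;L)$ with $m>rk$. In particular,
if $n=\dim M$, then
$$n\le k\,\big(d_\bullet(f_*[M])+1\big).$$
\end{thm}
\begin{proof}
By Proposition~\ref{dies}, $f^*\beta$ is the image of a class
$v\in H^k(M;\bar A\otimes V)$ under the connecting homomorphism in
cohomology. We use induction on $r$, for all $L$ and $m$ at once. There
is nothing to prove for $r=0$.

Let $r\ge1$. Then $m\ge k+1$, so there is a unique
$y\in H_{m+1}(\pi;L\otimes\bar A)$ with
$$y\cap\beta=f_*(x\cap v)\in H_{m-k}(\pi;L\otimes\bar A\otimes V).$$
Since $m-k>(r-1)k$, the right side has depth at least $r-1$. Hence so
does $y$. Further,
$$(\delta y)\cap\beta=\pm\,\delta f_*(x\cap v)
=\pm f_*(x\cap f^*\beta)=\pm(f_*x)\cap\beta.$$
By the injectivity of \eqref{shift}, $f_*x=\pm\delta y$. So $f_*x$ has
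depth at least $r$.

For the last statement take $x=[M]$ and $r=\lceil n/k\rceil-1$.
\end{proof}

The following fact is well known. We include the short argument.

\begin{prop}\label{tree}
If $\dim_{mc}\Wi M\le1$, then $\pi$ is virtually free. In particular,
$H_n(\pi;\Q)=0$ for $n\ge2$.
\end{prop}
\begin{proof}
Replace the sets of the cover by their components. A partition of unity
gives a map $p$ from $\Wi M$ to the nerve, which is a graph. The fibers
of $p$ have diameter at most some $b$. Since the sets are path
connected, $p$ is onto on fundamental groups. So the nerve is a tree.

Let $z$ be the midpoint of a shortest geodesic $[x,y]$, and let $c$ be
the median of $p(x),p(y),p(z)$. The fiber $p^{-1}(c)$ meets $[x,z]$,
$[z,y]$, and every path from $x$ to $y$. Hence every such path passes
within $2b$ of $z$. By Manning's bottleneck criterion \cite{Man}, this
property implies that $\Wi M$ is quasi-isometric to a tree. A finitely
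generated group quasi-isometric to a tree is virtually free (see
\cite{An}).
\end{proof}

\section{Free loop spaces}

In this section and the next, $\pi$ is infinite, $k\ge2$, and
$$W=\pi*\dots*\pi$$
is the join of $k+1$ copies of the discrete set $\pi$. It is a
$k$-dimensional simplicial complex with a free $\pi$-action, and it is
homotopy equivalent to a wedge of $k$-spheres.

Let $\cL W$ be the space of maps $\gamma:\R/\Z\to W$. The circle acts on
it by rotation of loops. Let
$\Delta:H_q(\cL W;\Q)\to H_{q+1}(\cL W;\Q)$ be the action of the
fundamental class of the circle. Let $\psi:\cL W\to\cL W$ be the
doubling map, $(\psi\gamma)(z)=\gamma(2z)$. We say that a linear
operator has {\em spectrum in} a set $\Sigma\subset\Q$ if it is
annihilated by a finite product of polynomials $t-c$ with $c\in\Sigma$.
This property passes to invariant subquotients and to extensions.

\begin{prop}\label{loops}
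(1) On the reduced homology $\Wi H_*(\cL W;\Q)$ we have
$\ker\Delta=\im\Delta$.

(2) On $H_q(\cL W;\Q)$ the operator $\psi_*$ has spectrum in
$$\{2^i\mid i\in\Z,\ 0\le i\le q/(k-1)\}.$$
\end{prop}
\begin{proof}
By the Bott--Samelson theorem, $H_*(\Omega W;\Q)$ is the tensor algebra
$T(U)$ on a vector space $U$ in degree $k-1$. A choice of cycles
representing a basis of $U$ gives a quasi-isomorphism of algebras from
$T(U)$ to the chains on the Moore loop space.

(1) By the theorem of Goodwillie \cite{Go} and
Burghelea--Fiedorowicz \cite{BF}, the homology of $\cL W$ is the
Hochschild homology of that chain algebra, and $\Delta$ corresponds up
to sign to Connes' operator $B$. The Hochschild homology of a tensor
algebra is known \cite[\S3.1]{Lo}. In word length $0$ it is $\Q$. In
word length $j\ge1$ it is the sum of the coinvariants and, shifted by
one, the invariants of the signed cyclic action on $U^{\otimes j}$. The
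operator $B$ vanishes on the second summand and maps the first to the
second by the norm map. Over $\Q$ the norm map is an isomorphism.

(2) On $H_*(\Omega W;\Q)$ the doubling map induces the coproduct
followed by the product. Graded commutators of primitive elements are
primitive. Hence a product of $i$ primitive elements is sent to $2^i$
times itself, modulo products of fewer primitive elements. The algebra
is generated by primitive elements, and these have degree at least
$k-1$. This proves the assertion for $\Omega W$. Now $\psi$ is a
self-map of the fibration $\Omega W\to\cL W\to W$ over the identity of
$W$, and the Serre spectral sequence completes the proof.
\end{proof}

We need these operators on chains. For an abelian group $G$, the nerve
$BG$ is a simplicial abelian group. Its $q$-simplices are the tuples
$(g_0,\dots,g_q)$ modulo simultaneous translation. The shuffle product
makes $C(BG)$ a graded commutative differential algebra.

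A singular $q$-simplex of $\cL W$ is a map $\gamma(t,z)$ with values in
$W$, where $t=(t_0,\dots,t_q)$ lies in the standard simplex and
$z\in\R/\Z$. The simplicial group $B\Z$ acts on ${\rm Sing}(\cL W)$ by
\begin{equation}\label{action}
\big((m_0,\dots,m_q)\cdot\gamma\big)(t,z)
=\gamma\Big(t,\,z+\sum_j t_jm_j\Big).
\end{equation}
Put $X={\rm Sing}(\cL W)\times E$. The group $\pi$ acts on $X$
diagonally. Both $B\Z$ and $\psi$ act on the first factor and commute
with $\pi$. Let $C=C(X)$, let $p:C\to R$ be the projection, and let
$\bar C=\ker p$. Then $p$ is onto and $H_*(\bar C)=\Wi H_*(\cL W;\Q)$.

The complexes $C$, $\bar C$ and $R$ are differential modules over
$C(B\Z)$. Elements of positive degree act on $R$ by zero. Consider the
elements
$$\theta=(0,1),\qquad\theta'=(0,2),\qquad\eta=(0,1,2)$$
of $C(B\Z)$. The cycle $\theta$ induces $\Delta$ in homology. By
\eqref{action}, $m\cdot\psi\gamma=\psi(2m\cdot\gamma)$. Thus
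\begin{equation}\label{rel}
\theta^2=0,\qquad\partial\eta=2\theta-\theta',\qquad
\theta\psi=\psi\theta'.
\end{equation}
In particular, $\Delta\psi_*=2\psi_*\Delta$.

Let $R_{\le s}$ be the subcomplex of $R$ in degrees at most $s$, and let
$\iota:R_{\le s}\to R$ be the inclusion.

\begin{prop}\label{xi}
Let $r\ge0$ and $s<(r+1)(k+1)$. There are $\pi$-homomorphisms
$\xi_i:R_{\le s}\to C$ of degree $-2i$, $0\le i\le r$, such that
$p\xi_0=\iota$, $p\xi_i=0$ for $i>0$, and
$$\xi_i\partial=\partial\xi_i+\theta\xi_{i+1},\qquad 0\le i\le r,$$
where $\xi_{r+1}=0$.
\end{prop}
\begin{proof}
Let $u$ be a variable of degree $-2$. For $D=C$, $\bar C$ or $R$, let
$D[[u]]$ be the complex whose elements of degree $q$ are the series
$\sum_{j\ge0}u^jx_j$ with $x_j\in D_{q+2j}$, and whose differential is
$\partial+u\theta$.

{\em Step 1: extension of $\psi$.} Let $\lambda$ be the substitution
$u\mapsto2u$. By \eqref{rel} and the commutativity of $C(B\Z)$,
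\begin{align*}
(\partial+u\theta)\,\psi&=\psi\,(\partial+u\theta'),\\
(\partial+u\theta')\exp(u\eta)&=\exp(u\eta)\,(\partial+2u\theta),\\
(\partial+2u\theta)\,\lambda&=\lambda\,(\partial+u\theta).
\end{align*}
Therefore $\Psi=\psi\exp(u\eta)\lambda$ is a $\pi$-equivariant chain
endomorphism of $C[[u]]$. It reduces to $\psi$ modulo $u$, preserves
$\bar C[[u]]$, and induces $\lambda$ on $R[[u]]$.

{\em Step 2: for $q\le(r+1)(k-1)$, the operator $\Psi_*$ on
$H_q(\bar C[[u]])$ has spectrum in $\{2^j\mid j<r\}$.} Choose a graded
space $Z$ of cycles in $\bar C$ which maps isomorphically onto a
complement of $\ker\Delta$ in $H_*(\bar C)$. By
Proposition~\ref{loops}(1), the inclusion
$Z\oplus\theta Z\subset\bar C$ is a quasi-isomorphism. Its cokernel $D$
is acyclic, and then $D[[u]]$ is acyclic, as one sees by solving for one
power of $u$ at a time. The homology of $(Z\oplus\theta Z)[[u]]$ is
$\theta Z$, in the constant term. So reduction modulo $u$ is an
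isomorphism
$$H_q(\bar C[[u]])\cong\Delta\big(\Wi H_{q-1}(\cL W;\Q)\big),$$
which takes $\Psi_*$ to $\psi_*$. By Proposition~\ref{loops}(2) and the
relation $\Delta\psi_*=2\psi_*\Delta$, the spectrum of $\psi_*$ on the
right side is in the set of numbers $2^{i-1}$ with
$i\le(q-1)/(k-1)<r+1$. This proves the claim.

{\em Step 3: vanishing of the obstruction.} Put
$\cH(D)=\Hom_\pi(R_{\le s},D[[u]])$. Since the modules $R_j$ are free,
$$0\to\cH(\bar C)\to\cH(C)\to\cH(R)\to0$$
is an exact sequence of complexes, and $\Psi$ acts on it. The cycle
$u^r\iota\in\cH(R)$ has degree $-2r$, and $\Psi$ multiplies it by $2^r$.
Hence its image $o\in H_{-2r-1}(\cH(\bar C))$ under the connecting
homomorphism satisfies $\Psi_*o=2^ro$.

Filter $R_{\le s}$ by degree. This gives a finite $\Psi_*$-invariant
filtration of $H_{-2r-1}(\cH(\bar C))$ whose quotients are subquotients
of
$$\Hom_\pi\big(R_j,\,H_{j-2r-1}(\bar C[[u]])\big),\qquad 0\le j\le s.$$
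The hypothesis on $s$ gives $j-2r-1\le(r+1)(k-1)$. By Step 2, $2^r$ is
not an eigenvalue of $\Psi_*$ on $H_{-2r-1}(\cH(\bar C))$. Thus $o=0$,
and $u^r\iota$ lifts to a cycle of $\cH(C)$. Write this cycle as
$\sum_{j\ge0}u^j\xi_{r-j}$. Comparing the coefficients of
$u^0,\dots,u^r$ gives the required identities.
\end{proof}

\section{Realization of homology classes}

The inclusion $\Z\to\cA$, $1\mapsto e$, makes $B\Z$ a subgroup of
$B\cA$. Define
$$Y=B\cA\times_{B\Z}X$$
by the identifications $(a+me,x)=(a,m\cdot x)$ for $m\in B\Z$. The group
$\pi$ acts on $Y$ diagonally and the projection $Y\to E$ is equivariant.
Hence the action is free and there is a map $Y/\pi\to B\pi$.

\begin{prop}\label{lift}
Let $\alpha\in H_n(\pi;\Q)$ have depth at least $r$, and let
$n\le(r+1)k$. Then $\alpha$ lies in the image of
$H_n(Y/\pi;\Q)\to H_n(\pi;\Q)$.
\end{prop}
\begin{proof}
Put $s=n+r$, so that $s<(r+1)(k+1)$. Let $S=C(B\cA)$, with augmentation
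$\varepsilon$. The formula
$$\rho(g_0,\dots,g_q)=\frac1{q!}\,(g_1-g_0)\wedge\dots\wedge(g_q-g_{q-1})$$
defines an equivariant map of differential algebras
$\rho:S\to\Lambda A$ with $\rho(\theta)=e$. It is a quasi-isomorphism,
since the rational homology of an abelian group is the exterior algebra
on its first homology \cite[V.6]{Br}. Hence
$$\rho\otimes1:\ Q=S\otimes_\pi R_{\le s}\ \longrightarrow\
Q'=\Lambda A\otimes_\pi R_{\le s}$$
is a quasi-isomorphism. Filtering by powers of $u$, we see that so is
the induced map
$$\big(Q[u]/(u^{r+1}),\ \partial-u\theta\big)\longrightarrow
\big(Q'[u]/(u^{r+1}),\ \partial-u\,e\wedge\big).$$
The chains of Proposition~\ref{chains} form an $n$-cycle $\sum u^ia_i$
in the target. Lifting its class, we obtain chains $c_i\in Q_{n+2i}$,
$0\le i\le r$, such that $(\varepsilon\otimes1)c_0$ represents $\alpha$
and
$$\partial c_i=\theta c_{i-1},\qquad\text{where } c_{-1}=0.$$

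Let $\mu:S\otimes_\pi C\to C(Y/\pi)$ be the shuffle map followed by the
quotient map. By the definition of $Y$ and the associativity and
commutativity of shuffles, $\mu(\theta\otimes1)=\mu(1\otimes\theta)$.
Take the maps $\xi_i$ of Proposition~\ref{xi} and put
$$\Xi_i=\mu(1\otimes\xi_i):Q\to C(Y/\pi).$$
Then $\partial\,\Xi_i=\Xi_i\partial-\Xi_{i+1}\theta$ and $\Xi_{r+1}=0$.
So the $n$-chain $\zeta=\sum_{i=0}^r\Xi_ic_i$ satisfies
$$\partial\zeta=\sum_{i=0}^r
\big(\Xi_i\theta c_{i-1}-\Xi_{i+1}\theta c_i\big)=0.$$
Its image in $C(B\pi)=\Q\otimes_\pi R$ is
$\sum_i(\varepsilon\otimes p\xi_i)c_i=(\varepsilon\otimes1)c_0$.
\end{proof}

The next definition is a variant of the coarsely equivariant and almost
equivariant maps of \cite{Dr3} and \cite{Dr1}.

\begin{defin}
Let $\phi$ be a continuous map from a $\pi$-space to $W$. We call it
{\em $mc$-tame} if, for every compact set $K$, the maps
$g^{-1}\phi g|_K$, $g\in\pi$, take values in one finite subcomplex. We
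call it {\em $MC$-tame} if, for every compact set $K$, there are only
finitely many such maps.
\end{defin}

An $MC$-tame map is $mc$-tame. Both properties are preserved by
precomposition with equivariant maps.

\begin{prop}\label{ev}
The geometric realization $|Y|$ admits a $\bullet$-tame map to $W$.
\end{prop}
\begin{proof}
Let $y$ be a $q$-simplex of $Y$ represented by
$(a_0,\dots,a_q)\in B\cA$, a singular simplex $\gamma$ of $\cL W$, and a
simplex of $E$. Define
$$\phi(y,t)=\gamma\Big(t,\ \sum_jt_ja_j(1)\Big),$$
where $1$ is the identity of $\pi$. A simultaneous translation of the
$a_j$ changes the sum by an integer. By \eqref{action}, the formula
respects the identifications defining $Y$. It is compatible with faces
and degeneracies, so it defines a continuous map $\phi:|Y|\to W$. We
have
$$g^{-1}\phi(gy,t)=\gamma\Big(t,\ \sum_jt_ja_j(g^{-1})\Big).$$
All these maps take values in the compact image of $\gamma$. If the
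integer valued functions $a_j$ are bounded, there are finitely many of
these maps. Finally, a compact subset of $|Y|$ lies in finitely many
simplices.
\end{proof}

\begin{prop}\label{tame}
If $\Wi M$ admits a $\bullet$-tame map $\phi$ to $W$, then
$\dim_\bullet\Wi M\le k$.
\end{prop}
\begin{proof}
Let $\cU$ consist of the preimages of the open stars of the vertices of
$W$. No point lies in more than $k+1$ of these sets. Let $K$ be a
compact set such that every unit ball of $\Wi M$ lies in a translate of
$K$. There is a finite subcomplex $W_0$ with $\phi(gK)\subset gW_0$ for
all $g$. If the preimage of the open star of $v$ meets both $gK$ and
$g'K$, then $v\in gW_0\cap g'W_0$. This leaves finitely many
possibilities for $g^{-1}g'$, so $\cU$ is uniformly bounded.

If $\phi$ is $MC$-tame, the covers $g^{-1}\cU$ have finitely many
different restrictions to $K$. Each restriction has a positive Lebesgue
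number, and hence so does $\cU$.
\end{proof}

\begin{thm}\label{upper}
Let $\pi$ be finitely presented, $n\ge4$, $k\ge2$, and let
$\alpha\in H_n(\pi;\Q)$ satisfy $n\le k\,(d_\bullet(\alpha)+1)$. Then a
nonzero multiple of $\alpha$ equals $f_*[M]$ for an $n$-manifold $M$
with $\pi_1(M)=\pi$ and $\dim_\bullet\Wi M\le k$.
\end{thm}
\begin{proof}
By Proposition~\ref{lift}, $\alpha$ comes from $H_n(Y/\pi;\Q)$. By
Thom's theorem \cite{Th}, a nonzero multiple of any rational homology
class is represented by a closed oriented manifold. So there is such a
manifold $M_0$, possibly disconnected, with a map $M_0\to|Y|/\pi$ which
realizes a nonzero multiple of $\alpha$. For a space over $B\pi$ we
denote the induced $\pi$-covering by a hat. The covering
$\widehat M_0$ maps equivariantly to $|Y|$. By Proposition~\ref{ev} it
has a $\bullet$-tame map $\phi$ to $W$.

Since $\pi$ is finitely presented and $n\ge4$, finitely many surgeries
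on $0$-spheres and circles, performed over $B\pi$, turn $M_0$ into a
connected manifold $M$ with $\pi_1(M)=\pi$ which represents the same
class. The trace of the surgeries deformation retracts to a complex $M_1$
obtained from $M_0$ by attaching finitely many cells of dimensions $1$
and $2$.

We extend $\phi$ over $\widehat M_1$, one orbit of cells at a time. Let
$\sigma$ be a lift of the next cell. The maps
$g^{-1}\phi g|_{\partial\sigma}$ take values in one finite subcomplex of
$W$. That subcomplex lies in the join of $k+1$ copies of a nonempty
finite subset of $\pi$, and this join is simply connected since $k\ge2$.
Extend each of the maps to a map $\phi_g$ of $\sigma$ into this join,
using equal extensions for equal maps. Put $\phi=g\phi_gg^{-1}$ on
$g\sigma$. The extended map is again $\bullet$-tame.

The inclusion of $M$ into the trace, followed by the retraction, lifts
to an equivariant map $\Wi M\to\widehat M_1$. Thus $\Wi M$ has a
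$\bullet$-tame map to $W$, and Proposition~\ref{tame} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Depth does not change when a class is multiplied by a nonzero rational
number. So the stated value is a lower bound by Theorem~\ref{lower} and
Proposition~\ref{tree}. The group $\pi$ is infinite because
$\alpha\ne0$, and the value is attained by Theorem~\ref{upper}.
\end{proof}

\section{Products with free and free abelian groups}

It remains to find classes of large depth. The starting point, as in
\cite{Dr1}, is the vanishing of the zeroth uniformly finite homology of
a non-amenable group, due to Block and Weinberger \cite{BW}. Higher
vanishing results for products of trees were obtained in \cite{DN}. We
need only the case of a single tree, together with
Proposition~\ref{basic}(2).

\begin{prop}\label{deep}
Let $0\ne\alpha\in H_n(\Gamma;\Q)$ and $c\ge0$. The image of $\alpha$ in
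$H_n(\Gamma\times(F_2)^c;\Q)$ has $d_{MC}\ge c$. Its image in
$H_n(\Gamma\times\Z^c;\Q)$ has $d_{mc}\ge c$.
\end{prop}
\begin{proof}
By Proposition~\ref{basic}(2) it suffices to show that the class
$1\in H_0$ has $d_{MC}\ge1$ for $F_2$ and $d_{mc}\ge1$ for $\Z$. This
means that $e$ vanishes in the coinvariants of $A$.

For $\Z$, the function $e$ is the difference of the function
$j\mapsto j$ and its translate. For $F_2=\langle a,b\rangle$, let
$\chi_x$ be the indicator function of the reduced words that begin with
the letter $x$. Then
$$e=\chi_a+a\chi_{a^{-1}}=\chi_b+b\chi_{b^{-1}}.$$
So $2e$ has the same class as the sum of the four functions $\chi_x$.
This sum equals $e-(\chi-a\chi)$, where $\chi$ is the indicator function
of $\{a^j\mid j\ge0\}$. Hence the class of $e$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Hyperbolization \cite{DJ} gives an aspherical $n$-manifold $N'$ with a
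map of degree one to $N$. Put $\Gamma=\pi_1(N')$,
$c=\lceil n/2\rceil-1$ and $\pi=\Gamma\times(F_2)^c$. Let
$\alpha\in H_n(\pi;\Q)$ be the image of $[N']$. It is nonzero, and
$d_{MC}(\alpha)\ge c$ by Proposition~\ref{deep}. By Theorem~\ref{upper},
a nonzero multiple of $\alpha$ is realized by a manifold $M$ with
$\pi_1(M)=\pi$ and $\dim_{MC}\Wi M\le2$. By Proposition~\ref{tree},
$\dim_{mc}\Wi M\ge2$. The composition
$M\to B\pi\to B\Gamma\simeq N'\to N$ has nonzero degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The inequality follows from Theorem~\ref{formula} and
Proposition~\ref{basic}(1). The group $\pi=\Z^n\times(F_2)^{h-n}$ has
$\hd\pi=h$. By Proposition~\ref{deep}, the image in $H_n(\pi;\Q)$ of the
fundamental class of the $n$-torus has $d_{MC}\ge h-n$. Now apply
Theorem~\ref{upper} with $\bullet=MC$ and
$k=\max\{2,\lceil n/(h-n+1)\rceil\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{abelian}]
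Take $\pi=\Z^n\times\Z^c$ with $c=\lceil n/2\rceil-1$, and let $\alpha$
be the class of the $n$-torus. Proposition~\ref{deep},
Theorem~\ref{upper} and Proposition~\ref{tree} give a rationally
essential manifold $M$ with $\pi_1(M)=\pi$ and $\dim_{mc}\Wi M=2$. Since
$\pi$ is amenable, $\dim_{MC}\Wi M=n$. This is the theorem of
\cite{Dr2}, and it also follows from Proposition~\ref{basic}(3) and
Theorem~\ref{lower}.
\end{proof}

REMARK. The construction is rational. It does not control the multiple
in Theorem~\ref{formula} or the degree in Theorem~\ref{two}, and we do
not know whether the degree can be taken to be $1$. The integral problem
has further obstructions: Marcinkowski \cite{Mar} constructed
$n$-manifolds with $\dim_{mc}\Wi M=n$ for which $f_*[M]$ is a torsion
class.

\begin{thebibliography}{[DDJ]}

\bibitem[An]{An}
Y. Antol\'\i n, {\em On Cayley graphs of virtually free groups},
Groups Complex. Cryptol. {\bf 3} (2011), 301--327.

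\bibitem[BW]{BW}
J. Block, S. Weinberger, {\em Aperiodic tilings, positive scalar
curvature and amenability of spaces}, J. Amer. Math. Soc. {\bf 5}
(1992), no. 4.

\bibitem[BD]{BD}
D. Bolotov, A. Dranishnikov, {\em On Gromov's conjecture for totally
non-spin manifolds}, arXiv:1402.4510.

\bibitem[Br]{Br}
K. Brown, {\em Cohomology of groups}, Graduate Texts in Mathematics
{\bf 87}, Springer, 1994.

\bibitem[BF]{BF}
D. Burghelea, Z. Fiedorowicz, {\em Cyclic homology and algebraic
K-theory of spaces II}, Topology {\bf 25} (1986), 303--317.

\bibitem[BFG]{BFG}
D. Burghelea, Z. Fiedorowicz, W. Gajda, {\em Adams operations in
Hochschild and cyclic homology of de Rham algebra and free loop spaces},
K-Theory {\bf 4} (1991), 269--287.

\bibitem[DD]{DD}
M. Daher, A. Dranishnikov, {\em On macroscopic dimension of non-spin
4-manifolds}, arXiv:1904.00846.

\bibitem[DJ]{DJ}
M. Davis, T. Januszkiewicz, {\em Hyperbolization of polyhedra},
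J. Differential Geom. {\bf 34} (1991), 347--388.

\bibitem[DN]{DN}
F. Diana, P. Nowak, {\em Eilenberg swindles and higher large scale
homology of products of trees}, Groups Geom. Dyn. {\bf 11} (2017),
371--392.

\bibitem[DDJ]{DDJ}
L. F. Di Cerbo, A. Dranishnikov, E. Jauhari, {\em Curvature, macroscopic
dimensions, and symmetric products of surfaces}, arXiv:2503.01779.

\bibitem[Dr1]{Dr1}
A. Dranishnikov, {\em On macroscopic dimension of rationally essential
manifolds}, Geom. Topol. {\bf 15} (2011); arXiv:1005.0424.

\bibitem[Dr2]{Dr2}
A. Dranishnikov, {\em Macroscopic dimension and essential manifolds},
Proc. Steklov Inst. Math. {\bf 273} (2011).

\bibitem[Dr3]{Dr3}
A. Dranishnikov, {\em On macroscopic dimension of universal coverings of
closed manifolds}, Trans. Moscow Math. Soc. (2013); arXiv:1307.1029.

\bibitem[Go]{Go}
T. Goodwillie, {\em Cyclic homology, derivations, and the free
loopspace}, Topology {\bf 24} (1985), 187--215.

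\bibitem[Gr]{Gr}
M. Gromov, {\em Positive curvature, macroscopic dimension, spectral gaps
and higher signatures}, Functional analysis on the eve of the 21st
century, Vol. II, Birkh\"auser, 1996.

\bibitem[KS]{KS}
A. Kumar, B. Sen, {\em Urysohn width and macroscopic scalar curvature},
arXiv:2601.14669.

\bibitem[Lo]{Lo}
J.-L. Loday, {\em Cyclic homology}, second edition, Springer, 1998.

\bibitem[Man]{Man}
J. F. Manning, {\em Geometry of pseudocharacters}, Geom. Topol. {\bf 9}
(2005), 1147--1185.

\bibitem[Mar]{Mar}
M. Marcinkowski, {\em Gromov positive scalar curvature conjecture and
rationally inessential macroscopically large manifolds},
arXiv:1408.0372.

\bibitem[Mu]{Mu}
J. Munkres, {\em Elements of algebraic topology}, Addison-Wesley, 1984.

\bibitem[O1]{O1}
OpenAI, {\em Positive scalar curvature and uniform codimension-two
width}, preprint, September 2026, github.com/openai/math.

\bibitem[O2]{O2}
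OpenAI, {\em Positive scalar curvature forces rational inessentiality},
preprint, September 2026, github.com/openai/math.

\bibitem[Th]{Th}
R. Thom, {\em Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables}, Comment. Math. Helv. {\bf 28} (1954), 17--86.

\end{thebibliography}
\end{document}
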